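\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Linear lower bounds on the number of reducible and ordinary hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hansen, every finite spanning subset of $\PP^d_\R$ determines a hyperplane which is ordinary in the sense of Motzkin. For $d\leq3$ the number of such hyperplanes is known to grow at least linearly with the number $n$ of points. We extend this to every dimension in two ways. First, an arbitrary spanning set determines at least $6n/(d^2+14)$ reducible hyperplanes, a notion which agrees with ordinariness for $d\leq3$. Secondly, there are at least $n/5$ ordinary hyperplanes as soon as any $\lfloor d/2\rfloor+1$ of the points are independent. A linear bound on the number of ordinary hyperplanes of arbitrary sets in dimension $d\geq4$ is not obtained.
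\end{abstract}

\maketitle

\section{Introduction}

According to the Sylvester--Gallai theorem, a finite non-collinear set in the real plane determines a line containing exactly two of its points. Kelly and Moser \cite{km} showed that a set of $n$ points determines at least $3n/7$ such lines (see \cite{cs,gt} for improvements). Motzkin \cite{mo} formulated a higher-dimensional version of the Sylvester--Gallai theorem and proved it in dimension three. The general case is due to Hansen \cite{h1}. The present work concerns the natural quantitative form of Hansen's theorem:

\begin{conjecture}\label{conj}
For every $d\geq2$ there is a constant $c_d>0$ such that any set of $n$ points spanning $\PP^d_\R$ determines at least $c_dn$ ordinary hyperplanes.
\end{conjecture}

Given a finite spanning set $E\subset\PP^d_\R$, a \emph{flat} is a subspace spanned by points of $E$. By a \emph{hyperplane} we always mean a flat of codimension one. A hyperplane $H$ is \emph{reducible} if $E\cap H$ is contained in the union of two disjoint non-empty flats in $H$. It is \emph{ordinary} if one of these two flats can be taken to be a single point, which is then called a \emph{leader} of $H$. One cannot ask for hyperplanes containing exactly $d$ points, as Motzkin's example of two skew three-point lines shows.

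For $d=3$ the conjecture was proved by Bonnice and Kelly \cite{bk} with $c_3=3/11$, and Hansen \cite{h2} improved the constant to $2/5$. In higher dimensions much stronger bounds are available when any $d$ points of $E$ are independent \cite{bam,ls}. We are not aware of a published linear bound for $d\geq4$ under a weaker assumption. We refer to \cite{bom} for a survey and to \cite{gk} for the corresponding existence problem over the complex numbers.

We do not prove Conjecture \ref{conj} in full. We prove its analog for reducible hyperplanes, and the conjecture itself under an independence assumption on about $d/2$ points.

\subsection{Main results}

\subsubsection{Reducible hyperplanes}

The first result requires no assumption on $E$.

\begin{thm}\label{thm:red}
Let $d\geq2$. Any set of $n$ points spanning $\PP^d_\R$ determines at least
\[
\frac{6d}{d^3+11d+6}\,n\;\geq\;\frac{6n}{d^2+14}
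\]
reducible hyperplanes.
\end{thm}

For $d\leq3$ every reducible hyperplane is ordinary, and for $d=3$ the theorem recovers the bound $3n/11$ of \cite{bk}. The linear order of growth is optimal in every dimension. Indeed, for $d$ odd distribute the points on $(d+1)/2$ lines in general position, and for $d$ even use $d/2$ lines and one further point. The resulting set has exactly $n$ hyperplanes.

The proof follows the scheme of \cite{km,bk}, in which a point is compensated by its neighbouring hyperplanes when it lies on few ordinary ones. Two ingredients make the scheme work in any dimension. The first is that an irreducible neighbour of a point $p$ always produces an ordinary hyperplane with leader $p$ (Section \ref{sec:local}). The second is that a given hyperplane is a neighbour of only $O(d^3)$ points. These points are corners of a box, which gives the bound $2^d$, and we show that they cannot shatter four coordinates (Section \ref{sec:red}).

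\subsubsection{Ordinary hyperplanes}

Under a partial general position assumption we obtain Conjecture \ref{conj} with a constant which does not depend on the dimension.

\begin{thm}\label{thm:ord}
Let $d\geq2$ and let $E$ be a set of $n$ points spanning $\PP^d_\R$, any $\lfloor d/2\rfloor+1$ of which are independent. Then the number of ordinary hyperplanes is at least $n/3$ if $d$ is even, and at least $dn/(5d-4)>n/5$ if $d$ is odd.
\end{thm}

The assumption is empty for $d\leq3$. In the next two dimensions the theorem reads as follows.

\begin{cor}
Let $E$ be a set of $n$ points, no three of them collinear. If $E$ spans $\PP^4_\R$, it determines at least $n/3$ ordinary hyperplanes. If $E$ spans $\PP^5_\R$, it determines at least $5n/21$.
\end{cor}

In particular, this applies to the vertex set of any convex polytope of dimension four or five.

\subsection{Outlook on arbitrary point sets}

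What separates Theorem \ref{thm:red} from Conjecture \ref{conj} is the existence of reducible hyperplanes without a leader. They first appear for $d=4$, as the spans of two skew lines, each containing at least three points. The proof of Theorem \ref{thm:red} counts such a hyperplane only when it is a neighbour of some point. Hence Conjecture \ref{conj} holds, with the constant of Theorem \ref{thm:red}, for all irreducible sets having no neighbour of this kind. We do not know how to exchange these neighbours for ordinary hyperplanes with bounded multiplicity.

\section{General setup}

\subsection{Flats and their components}

From now on we use linear rather than projective language. Thus $V$ is a real vector space of dimension $d+1$, and $E$ is a spanning set of $n$ pairwise non-proportional non-zero vectors. We call these vectors points and rescale them whenever convenient. A flat is a linear subspace spanned by a subset of $E$, and its \emph{rank} is its dimension. A \emph{hyperplane of a flat} $F$ is a flat of codimension one in $F$.

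A \emph{splitting} of $F$ is a direct sum decomposition $F=F_1\oplus\cdots\oplus F_t$ into non-zero flats such that $E\cap F\subset F_1\cup\cdots\cup F_t$. A non-zero flat is \emph{irreducible} if it has no splitting with $t\geq2$. Every non-zero flat has a unique splitting into irreducible flats, its \emph{components}. These correspond to the connected components of the matroid $E\cap F$ \cite[Ch.~4]{ox}. The leaders of a hyperplane are the points spanning its components of rank one, so there are at most $d$ of them. We say that $E$ is irreducible if $V$ is.

Given a splitting of $F$, any flat contained in $F$ is the sum of its intersections with the $F_i$. Hence the hyperplanes of $F$ are precisely the flats obtained by replacing one summand $F_i$ by a hyperplane of $F_i$.

We will use the classical fact that a flat has at least as many hyperplanes as points \cite{mo,gr}. We also need the following consequence of irreducibility, which is proved in the appendix.

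\begin{lem}\label{lem:two}
Let $F$ be an irreducible flat and let $y,z$ be non-zero vectors in $F$. Then some hyperplane of $F$ contains neither $y$ nor $z$.
\end{lem}

\subsection{One-sided sets}

A \emph{wall form} of a flat $F$ is a linear form on $F$ whose kernel is a hyperplane of $F$. A finite set of vectors $Y\subset F$ will be called \emph{one-sided} if no wall form of $F$ takes both a positive and a negative value on $Y$.

\subsection{Neighbours}

Fix $p\in E$. Every hyperplane $H$ of $V$ not containing $p$ is the kernel of a unique linear form $u_H$ with $u_H(p)=1$. Denote by $Q_p$ the convex hull of these finitely many forms. It is a polytope in the affine space $\{u\in V^*:u(p)=1\}$. We say that $H$ is a \emph{neighbour} of $p$ if $u_H$ is a vertex of $Q_p$. Geometrically, the neighbours are the hyperplanes first met when leaving $p$ along a generic line. This is the notion used in \cite{km}.

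Given $H$ and $p$, we scale the points $x\in E\setminus H$ so that $u_H(x)=1$ and set
\[
Y(p,H):=\{x-p:\ x\in E\setminus H\}\subset H.
\]

\section{A local inequality}\label{sec:local}

Denote by $\ell(p)$ the number of hyperplanes with leader $p$ and by $\nu(p)$ the number of reducible neighbours of $p$. In this section we prove the following inequality.

\begin{prop}\label{prop:local}
If $E$ is irreducible and $d\geq2$, then $\ell(p)+\nu(p)\geq d$ for every $p\in E$.
\end{prop}

We begin with the sign condition satisfied by a neighbour. The argument goes back to the first proofs of the Sylvester--Gallai theorem.

\begin{lem}\label{lem:sign}
Let $H$ be a neighbour of $p$. Then $Y(p,H)$ is one-sided in $H$. Moreover, if $q\in H$ and the function $u\mapsto u(q)$ attains its maximum on $Q_p$ at $u_H$, then $Y(p,H)\cup\{q\}$ is one-sided in $H$.
\end{lem}

\begin{proof}
Let $g$ be a wall form of $H$, extended to $V$ by $g(p)=0$. Let $y=x-p\in Y(p,H)$ satisfy $g(y)\neq0$. The form
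\[
u:=u_H-\frac{g}{g(y)}
\]
takes the value $1$ at $p$ and vanishes on $x$ and on $H\cap\ker g$. Its kernel is thus a hyperplane of $V$, so that $u\in Q_p$. Clearly $u\neq u_H$.

Since $u_H$ is a vertex, it is the unique maximizer on $Q_p$ of the evaluation at some $q_0\in V$. Subtracting a multiple of $p$, we may assume that $q_0\in H$. Then
\[
-\frac{g(q_0)}{g(y)}=u(q_0)<u_H(q_0)=0.
\]
Hence all the non-zero values of $g$ on $Y(p,H)$ have the sign of $g(q_0)$. This proves the first statement. The same computation with $q$ in place of $q_0$ gives $g(q)/g(y)\geq0$, which proves the second one.
\end{proof}

The next lemma shows that in an irreducible flat a one-sided set cannot meet all the hyperplanes. The idea of looking for a flat which meets a closed cell as little as possible is also central to \cite{h1}.

\begin{lem}\label{lem:avoid}
Let $F$ be an irreducible flat and let $Y\subset F$ be one-sided. Then some hyperplane of $F$ contains no non-zero element of $Y$.
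\end{lem}

\begin{proof}
Let $w$ be a small generic perturbation in $F$ of the sum of the elements of $Y$. No wall form of $F$ vanishes at $w$, and we normalize the wall forms by $g(w)=1$. Since $Y$ is one-sided, all normalized wall forms are non-negative on $Y$.

Take a hyperplane $G=\ker g$ of $F$ for which the cardinality of $G\cap Y$ is minimal. Assume, to get a contradiction, that $G\cap Y$ contains a vector $y\neq0$. Scale the points of $D:=(E\cap F)\setminus G$ so that $g=1$ on $D$.

Let $G'$ be a hyperplane of $G$ with $y\notin G'$. The normalized wall forms of $F$ vanishing on $G'$ lie on an affine line. If there were three of them, then one, say $g_0$, would be a strict convex combination of two others, $g_1$ and $g_2$. As $g_1$ and $g_2$ are non-negative on $Y$, this would give
\[
Y\cap\ker g_0=Y\cap\ker g_1\cap\ker g_2=Y\cap G'\subsetneq Y\cap G,
\]
contrary to the choice of $G$. Hence only one hyperplane of $F$ other than $G$ contains $G'$. This hyperplane contains all of $D$ and meets $G$ in $G'$. We have thus shown that
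\begin{equation}\label{eq:diff}
x-x'\in G'\quad\text{for all }x,x'\in D\text{ and all hyperplanes }G'\text{ of }G\text{ with }y\notin G'.
\end{equation}

Write $G=G_1\oplus G_2$, where $G_1\neq0$ is the sum of those components of $G$ on which $y$ has a non-zero projection and $G_2$ is the sum of the remaining ones. Suppose that $z\in G$ has a non-zero projection on a component $K\subset G_1$. By Lemma \ref{lem:two}, some hyperplane of $K$ avoids the projections of both $y$ and $z$. Adding the other components of $G$, we obtain a hyperplane of $G$ containing neither $y$ nor $z$. In view of \eqref{eq:diff}, this shows that $x-x'\in G_2$ for all $x,x'\in D$. But then, for any $x\in D$,
\[
F=G_1\oplus(G_2+\R x)
\]
is a splitting. This contradicts the irreducibility of $F$.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:local}}

Let $Z$ be the intersection of all hyperplanes with leader $p$, with $Z=V$ if there are none. Then $p\in Z$ and
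\[
j:=\dim Z-1\geq d-\ell(p).
\]
If $j=0$ we are done. Assume that $j\geq1$ and denote by $Q$ the image of $Q_p$ under restriction to $Z$. It is a polytope in the $j$-dimensional affine space $\{u\in Z^*:u(p)=1\}$. By Lemma \ref{lem:two}, applied to $V$, no non-zero vector of $Z$ lies in all the hyperplanes avoiding $p$. Hence $Q$ spans $Z^*$ linearly. It therefore has dimension $j$ and at least $j+1$ vertices.

Each vertex of $Q$ is the restriction of a vertex $u_H$ of $Q_p$. It is enough to show that every such neighbour $H$ is reducible, since then $\nu(p)\geq j+1$.

Choose $q\in Z$ such that the given vertex of $Q$ is the unique maximizer on $Q$ of the evaluation at $q$. As $j\geq1$, the vector $q$ is not a multiple of $p$. Subtracting a multiple of $p$, we may assume that $0\neq q\in H\cap Z$. By Lemma \ref{lem:sign} the set $Y(p,H)\cup\{q\}$ is one-sided in $H$.

Suppose that $H$ is irreducible. Lemma \ref{lem:avoid} then provides a hyperplane $G$ of $H$ which contains neither $q$ nor any non-zero element of $Y(p,H)$. Consider a point $x\in E$ in the hyperplane $G+\R p$. If $x\in H$, then $x\in G$. If $x\notin H$, then $x-p\in G\cap Y(p,H)$ and hence $x=p$. This means that $p$ is a leader of $G+\R p$. Consequently $Z\subset G+\R p$, and so
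\[
q\in H\cap(G+\R p)=G,
\]
which is a contradiction. \qed

\section{Reducible hyperplanes}\label{sec:red}

Fix a hyperplane $H=\ker u$ of $V$ and denote by $A(H)$ the set of points having $H$ as a neighbour. In order to sum the inequalities of Proposition \ref{prop:local} we need to bound the size of $A(H)$.

Scale the points of $E\setminus H$ so that $u=1$ on them. Choose a basis $b_1,\dots,b_d$ of $H$ consisting of points of $E$. After a choice of origin, this basis defines coordinates $t_1,\dots,t_d$ on the affine space $\{u=1\}$. The linear part of $t_i$ is a wall form of $H$. Hence, by Lemma \ref{lem:sign}, at any $p\in A(H)$ the function $t_i$ attains either its maximum or its minimum on $E\setminus H$. Set $\sigma_i(p)=1$ if the maximum is attained and $\sigma_i(p)=-1$ otherwise. Then
\begin{equation}\label{eq:code}
t_i(p)=t_i(p')\iff\sigma_i(p)=\sigma_i(p')\qquad(p,p'\in A(H)).
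\end{equation}
In particular, $\sigma=(\sigma_1,\dots,\sigma_d)$ embeds $A(H)$ in $\{\pm1\}^d$.

\begin{lem}\label{lem:vc}
For every hyperplane $H$,
\[
|A(H)|\leq\sum_{i=0}^3\binom{d}{i}=\frac{d^3+5d+6}{6}.
\]
\end{lem}

\begin{proof}
For $d\leq3$ the right hand side is $2^d$, so we may assume that $d\geq4$. By the Sauer--Shelah lemma \cite{sa,sh}, a subset of $\{\pm1\}^d$ with more than $\sum_{i\leq3}\binom di$ elements projects onto $\{\pm1\}^4$ for some choice of four coordinates. Suppose that this happens for $\sigma(A(H))$ and the first four coordinates.

Take as origin a point $p\in A(H)$ with $\sigma_i(p)=-1$ for $i\leq4$. Rescale $b_1,\dots,b_4$ so that $t_1,\dots,t_4$ take the values $0$ and $1$ on $A(H)$. Then for every $\epsilon\in\{0,1\}^4$ there is a point $p_\epsilon\in A(H)$ whose first four coordinates are given by $\epsilon$. Regard the $t_i$ as linear forms on $V$ vanishing at $p$ and set
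\[
u_\pm:=u\mp(t_1+t_2-t_3-t_4).
\]
The form $u_+$ vanishes on $b_5,\dots,b_d$ and on the points $p_\epsilon$ with
\[
\epsilon=(1,0,0,0),\ (0,1,0,0),\ (1,1,1,0),\ (1,1,0,1).
\]
These $d$ points are linearly independent, because the four vectors $\epsilon$ are. Hence $\ker u_+$ is a hyperplane, and since $u_+(p)=1$ we get $u_+\in Q_p$. Exchanging $(t_1,t_2)$ with $(t_3,t_4)$ shows that $u_-\in Q_p$. But then $u=(u_++u_-)/2$ is not a vertex of $Q_p$, contrary to $p\in A(H)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:red}}\label{sec:conclusion}

First assume that $E$ is irreducible and denote by $R$ the number of reducible hyperplanes. As $d\geq2$, a hyperplane with a leader is reducible. Summing the inequalities of Proposition \ref{prop:local} thus yields
\begin{equation}\label{eq:count}
dn\leq\sum_{p\in E}\bigl(\ell(p)+\nu(p)\bigr)\leq R\Bigl(d+\max_H|A(H)|\Bigr).
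\end{equation}
By Lemma \ref{lem:vc} the last factor is at most $(d^3+11d+6)/6$, which gives the stated bound.

If $E$ is not irreducible, much more is true. Suppose that there is a splitting $V=\R e\oplus V'$. Then $V'$ has at least $n-1$ hyperplanes, and each of them spans together with $e$ an ordinary hyperplane. If instead all components of $V$ have rank at least two, then every hyperplane of $V$ is reducible, and there are at least $n$ of them. In both cases $R\geq n/3$. This suffices, since $6d/(d^3+11d+6)\leq1/3$ for $d\geq2$. \qed

\section{Ordinary hyperplanes}

Throughout this section we set $k:=\lfloor d/2\rfloor+1$ and assume that any $k$ points of $E$ are linearly independent. The assumption will be used in two ways. The first is to show that reducible hyperplanes have leaders.

\begin{lem}\label{lem:rank}
Every irreducible flat has rank one or rank at least $k$. In particular, every reducible hyperplane is ordinary.
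\end{lem}

\begin{proof}
An irreducible flat of rank $r\geq2$ contains at least $r+1$ points. Any $r+1$ of them are dependent, so $r\geq k$. Since $2k>d$, a hyperplane has at most one component of rank at least two.
\end{proof}

The second is to improve Lemma \ref{lem:vc} to a bound which is linear in $d$.

\begin{lem}\label{lem:plotkin}
For every hyperplane $H$ we have $|A(H)|\leq2d$ if $d$ is even and $|A(H)|\leq4(d-1)$ if $d$ is odd.
\end{lem}

\begin{proof}
Let $p,p'$ be distinct points of $A(H)$ and suppose that $\sigma(p)$ and $\sigma(p')$ differ in exactly $j$ coordinates. By \eqref{eq:code}, the vector $p-p'$ is a linear combination of $j$ of the points $b_i$. This produces $j+2$ dependent points, whence $j\geq k-1=\lfloor d/2\rfloor$.

If $d$ is even, the vectors $\sigma(p)\in\R^d$ thus have pairwise non-positive scalar products. By Lemma \ref{lem:obtuse} in the appendix there are at most $2d$ of them. If $d$ is odd, divide $A(H)$ into two classes according to the value of $\sigma_d$, and apply the same argument in $\R^{d-1}$ to each class.
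\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:ord}}

By Lemma \ref{lem:rank} the number of ordinary hyperplanes equals the number $R$ of reducible ones. If $E$ is not irreducible, then $R\geq n/3$ by Section \ref{sec:conclusion}. This is enough, as $d/(5d-4)\leq1/3$ for $d\geq2$. If $E$ is irreducible, combining \eqref{eq:count} with Lemma \ref{lem:plotkin} gives $dn\leq3dR$ for $d$ even and $dn\leq(5d-4)R$ for $d$ odd. \qed

\section{Appendix}

We prove here the two auxiliary lemmas used above. The first one follows from a standard pivoting argument.

\begin{proof}[Proof of Lemma \ref{lem:two}]
Consider a basis $b_1,\dots,b_r$ of $F$ consisting of points of $E$. Join two indices $i$ and $j$ by an edge if some point of $E\cap F$ has non-zero $i$th and $j$th coordinates. The resulting graph is connected, since $F$ is irreducible. Choose the basis so that the distance $\delta$ between the supports of $y$ and $z$ in this graph is minimal. If $\delta=0$, then a coordinate hyperplane avoids both vectors.

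Suppose that $\delta\geq1$. Take a shortest path $i_0,\dots,i_\delta$ from the support of $y$ to the support of $z$, and points $x_1,\dots,x_\delta$ such that the support of $x_s$ contains $i_{s-1}$ and $i_s$. Since the path is shortest, the $i_1$th coordinate of $y$ vanishes, and so do the $i_0$th coordinates of $z,x_2,\dots,x_\delta$. Now replace $b_{i_0}$ by $x_1$. The coordinates of $z,x_2,\dots,x_\delta$ are unchanged, while the $i_1$th coordinate of $y$ becomes non-zero. In the new basis the distance is therefore at most $\delta-1$, a contradiction.
\end{proof}

The second one is well known and goes back at least to \cite{ra}.

\begin{lem}\label{lem:obtuse}
A family of non-zero vectors in $\R^m$ with pairwise non-positive scalar products has at most $2m$ members.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Fix a member $v$, which we may take to be a unit vector. At most one other member is a multiple of $v$. The remaining members have non-zero projections on $v^\perp$. For two of them, $w$ and $w'$, the scalar product of the projections is $\langle w,w'\rangle-\langle w,v\rangle\langle w',v\rangle\leq0$. By induction there are at most $2(m-1)$ such members.
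\end{proof}

\end{document}
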